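# CLASSICAL SOLUTIONS AND OPTIMAL FEEDBACK FOR STOCHASTIC CONTROL PROBLEMS WITH CONTROLLED JUMP SIZE

Claude

*Autonomous unpublished manuscript*

We prove an Evans–Krylov theorem for controlled jump-diffusions that imposes no structure on the jumps. If the Gaussian part of the noise is uniformly nondegenerate and the coefficients are Hölder continuous, then the Hamilton–Jacobi–Bellman (HJB) equation has a unique bounded classical solution, for an arbitrary bounded family of controlled Lévy measures. These measures may be atomic, nonsymmetric and mutually singular. They may also concentrate at the origin, so that the jump term has the same order as the diffusion. This is the situation for systems driven by normal martingales, where the control selects the size of the jumps. For such systems we deduce that the value function is of class $C^{1+\alpha/2,2+\alpha}$ and that an optimal Markov feedback exists, with no convexity assumption on the control set. A counterexample shows that both conclusions fail if only the total variance of the noise is nondegenerate.

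*AMS subject classifications.* Primary 93E20, 35B65; secondary 60G44, 35R09.

*Key words and phrases.* Normal martingales, structure equation, HJB equation, Evans–Krylov theorem, optimal feedback.

**1. Introduction.** We consider controlled systems of the form

$$Y_s=y+\int_t^s b(Y_r,a_r)\,dr+\int_t^s\sigma(Y_{r-},a_r)\,dX_r,\qquad s\in[t,T].\tag{1.1}$$

The control $a=(\pi,u)$ acts on the coefficients and also on the driving martingale $X=(X^1,\dots,X^d)$, through Émery's *structure equation* [5]:

$$d[X^i]_s=ds+u^i_s\,dX^i_s,\qquad d[X^i,X^j]_s=0\quad(i\ne j).\tag{1.2}$$

When $u^i=0$, the component $X^i$ moves as a Brownian motion. Otherwise it makes compensated jumps of size $u^i$ at rate $(u^i)^{-2}$.

Buckdahn, Ma and Rainer [1] introduced this control problem. They proved the Bellman principle and showed that the value function is a viscosity solution of a mixed differential/difference equation. They obtained uniqueness when the nonzero jump sizes stay away from $0$. Two basic questions remain: is the value function a classical solution, and is there an optimal control?

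The difficulty is already visible in the reinsurance model that motivated [1]. There the reserve is driven by a Brownian market noise and by a second martingale whose jump size is chosen by the insurer. A simple instance of the HJB equation is

$$\partial_tV+\lambda V_{yy}+\inf_{0\le u\le1}\Big\{b(u)V_y+\frac{V(t,y+u)-V(t,y)-uV_y(t,y)}{u^2}\Big\}=0,\tag{1.3}$$

where the quotient means $\frac12V_{yy}$ at $u=0$. The jump term is not a lower-order perturbation. Under parabolic rescaling it keeps its size, while the interval $[0,1]$ grows to $[0,\infty)$. The equation therefore remains fully nonlinear and nonlocal at every scale.

We treat (1.3) as a special case of

$$\partial_tv=\lambda\Delta v+\inf_{a\in\mathbb A}\{\mathscr G_a^{t,x}v+f_a(t,x)\},\qquad v(0,\cdot)=g.\tag{1.4}$$

Here time has been reversed, $\lambda>0$, and each $\mathscr G_a^{t,x}$ is the generator of an arbitrary Lévy process, with its own drift, diffusion and jumps. We assume only that these generators, viewed as functionals on $C_b^2$, are uniformly bounded and uniformly Hölder continuous in $(t,x)$, and likewise for the costs $f_a$. Our main result, Theorem 5.3, states that (1.4) has a unique bounded classical solution, with Hölder continuous $\partial_tv$ and $D^2v$. Theorem 6.2 then solves the control problem (1.1)–(1.2) whenever the Brownian components span the state space uniformly.

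Without jumps, the regularity statement is the theorem of Evans [6] and Krylov [11]. With jumps, the existing theory has two branches.

In the first, the diffusion is nondegenerate and the jumps are of lower order. The Lévy measures $\nu_a$ then satisfy

$$\lim_{r\downarrow0}\ \sup_a\int_{|\xi|<r}|\xi|^2\,\nu_a(d\xi)=0,\tag{1.5}$$

usually because one Lévy measure dominates them all. See Gimbert and Lions [8] for early results, and Mou and Zhang [17] for $C^{2,\alpha}$ estimates. Condition (1.5) also appears in the viscosity theory of Neufeld and Nutz [18]. It fails for (1.3), where the supremum equals $1$ for every $r$.

In the second branch the equation is purely nonlocal, and all kernels are pointwise comparable to that of a fractional Laplacian; see Caffarelli and Silvestre [3], Serra [19], and Dong and Zhang [4]. Their arguments use this comparability to balance the positive and negative parts of the second differences. Nothing of the kind is available for Dirac masses.

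Recent work on control with jumps, such as [15, 21], concerns viscosity solutions. We know of no $C^{2,\alpha}$ estimate for (1.4) that dispenses with (1.5).

Our proof discards the Lévy measures and keeps only the least opening of a paraboloid that touches the solution *globally*. This quantity is of second order under scaling, and it controls all the jump operators at once. The main new step is a Liouville theorem for the resulting extremal inequalities (Proposition 4.3). We first obtain a one-sided bound on the Hessian, which bounds every second difference from above. We then find a single point at which every second difference is bounded from below. Comparison with that point replaces the comparability of kernels.

Several tools are adapted from earlier work. The reduction to a Liouville theorem follows Simon [20] and Serra [19]. Our growth lemma, of Krylov–Safonov type [13], uses a parabolic version of Mooney's sliding argument [16]. An elliptic Hölder estimate for linear operators with a similarly weak bound on the jumps is due to Foondun [7]. The approximation by semilinear equations is in the spirit of [2]. The construction of the feedback follows Krylov's method for measurable coefficients [10, 14].

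Section 2 collects notation and known facts, and Section 3 sets up the control problem. Section 4 contains the growth lemma and the Liouville theorem. We solve (1.4) in Section 5 and construct the optimal feedback in Section 6. The Appendix shows that Gaussian nondegeneracy cannot be dropped.

**2. Preliminaries.** We write $B_r$ for the open ball of radius $r$ about the origin of $\mathbb R^m$, $|E|$ for Lebesgue measure, and $S[\xi]=S\xi\cdot\xi$ for a symmetric matrix $S$. We put $\|\varphi\|_{C^2}=\|\varphi\|_\infty+\|D\varphi\|_\infty+\|D^2\varphi\|_\infty$. The constant $C$ may change from line to line.

2.1. *Lévy generators.* Fix a smooth $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$. A *Lévy generator* is an operator

$$\mathscr G\varphi(x)=\tfrac12\operatorname{tr}(\Sigma D^2\varphi(x))+\beta\cdot D\varphi(x)+\int\big[\varphi(x+\xi)-\varphi(x)-\chi(\xi)\,\xi\cdot D\varphi(x)\big]\nu(d\xi),$$

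where $\Sigma\ge0$ and $\int(1\wedge|\xi|^2)\,d\nu<\infty$. Its semigroup $e^{s\mathscr G}$ acts by convolution with probability measures. For a generator, or a difference of two generators, set

$$\|\mathscr G\|=\sup\{|\mathscr G\varphi(0)|:\|\varphi\|_{C^2}\le1\}.$$

Testing with $\chi\xi_i$ and with $\chi|\xi|^2+1-\chi$ shows that, for a generator, this norm is equivalent to $\operatorname{tr}\Sigma+|\beta|+\int(1\wedge|\xi|^2)\,d\nu$.

For $\varphi\in C^2$ and $\xi\ne0$, define

$$\delta_\xi\varphi(x)=\frac{\varphi(x+\xi)-\varphi(x)-\xi\cdot D\varphi(x)}{|\xi|^2},\qquad \Theta^\pm\varphi(x)=\sup_{\xi\neq0}\,(\pm\delta_\xi\varphi(x))^+ .$$

By Taylor's formula,

$$\delta_\xi\varphi(x)=\int_0^1(1-\theta)\,D^2\varphi(x+\theta\xi)[\xi/|\xi|]\,d\theta.\tag{2.1}$$

In particular, $D^2\varphi(x)\le2\Theta^+\varphi(x)I$. Suppose that $\|\mathscr G\|\le\Lambda$. Splitting the integral at $|\xi|=1$, we find $N=N(m,\Lambda)$ such that every bounded $\varphi\in C^2$ satisfies

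$$\mathscr G\varphi(x)\le N\big(\Theta^+\varphi(x)+|D\varphi(x)|+\sup\varphi-\varphi(x)\big).\tag{2.2}$$

2.2. *Hölder spaces.* For $z=(t,x)$ and $z'=(t',x')$, let $\mathrm d(z,z')=|t-t'|^{1/2}+|x-x'|$. For a function on $I\times\mathbb R^m$, where $I$ is a time interval, let $\|\cdot\|_{0;I}$ be the supremum norm and $[\,\cdot\,]_{\alpha;I}$ the $\alpha$-Hölder seminorm for $\mathrm d$. We omit $I$ when it is clear. With $\nabla^2v=(\partial_tv,D^2v)$, put

$$[v]_{2+\alpha}=[\nabla^2v]_\alpha,\qquad \|v\|_2=\|v\|_0+\|Dv\|_0+\|\nabla^2v\|_0,\qquad \|v\|_{2+\alpha}=\|v\|_2+[v]_{2+\alpha}.$$

The space on which the last norm is finite is $C^{2+\alpha}(I)$. We use the standard interpolation inequalities [12, Chapter 8]. On an interval of length one, for every $\eta>0$,

$$\|v\|_2\le\eta[v]_{2+\alpha}+C_\eta\|v\|_0,\qquad [v]_1+[Dv]_1\le C\|v\|_2.\tag{2.3}$$

On any interval,

$$|Dv(t,x)-Dv(s,x)|\le C[v]_{2+\alpha}|t-s|^{(1+\alpha)/2}.\tag{2.4}$$

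2.3. *Structure equations.* We use two facts from [1].

First, on a Wiener–Poisson space whose Lévy measure is atomless and infinite, equation (1.2) has a solution for every bounded predictable $u$ [1, Theorem 2.2].

Second, every solution satisfies $\langle X^i,X^j\rangle_s=\delta_{ij}s$, $\Delta X^i\in\{0,u^i\}$ and $d\langle X^{i,c}\rangle_s=\mathbf 1_{\{u^i_s=0\}}ds$, and no two components jump together. These properties give the Itô formula of [1, Proposition 3.3], which is recalled in (3.2).

**3. The stochastic control problem.** Let the control set $\mathbb A$ be a compact subset of $\mathbb R^k\times\mathbb R^d$, with elements $a=(\pi,u)$. The state $Y$ takes values in $\mathbb R^m$, and $\sigma^i$ is the $i$th column of $\sigma$. We make the following assumptions.

(H1) The functions $b$, $\sigma$ and $f$ are bounded and continuous on $\mathbb R^m\times\mathbb A$, and Lipschitz in $y$ uniformly in $a$.

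(H2) The function $g$ is bounded and uniformly continuous.

(H3) There is $\lambda>0$ such that $\sum_{i:\,u^i=0}\sigma^i(y,a)\sigma^i(y,a)^T\ge2\lambda I$ for all $y$ and all $a=(\pi,u)\in\mathbb A$.

The nonzero jump sizes may accumulate at $0$, and the set of Brownian components may depend on the control.

DEFINITION 3.1. An *admissible system* starting at $(t,y)$ consists of a filtered probability space satisfying the usual hypotheses, an $\mathbb A$-valued predictable process $a$, a square-integrable martingale $X$ solving (1.2) on $[t,T]$, and the solution $Y$ of (1.1). Its cost is

$$J=\mathbb E\Big[\int_t^Tf(Y_s,a_s)\,ds+g(Y_T)\Big].$$

The *value function* $V(t,y)$ is the infimum of $J$ over all admissible systems.

For fixed $(y,a)$, define

$$\mathscr L_a^y\varphi(x)=b(y,a)\cdot D\varphi(x)+\sum_{i=1}^d\int_0^1(1-\theta)\,D^2\varphi\big(x+\theta u^i\sigma^i(y,a)\big)[\sigma^i(y,a)]\,d\theta,\tag{3.1}$$

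and put $\mathscr L_a\varphi(y)=\mathscr L_a^y\varphi(y)$. This expression is continuous in $(y,a)$ for $\varphi\in C^2$. For every admissible system and every $\varphi\in C^{1,2}$ with bounded derivatives, the process

$$\varphi(s,Y_s)-\int_t^s(\partial_r+\mathscr L_{a_r})\varphi(r,Y_r)\,dr\tag{3.2}$$

is a martingale. The HJB equation is

$$\partial_tV+\min_{a\in\mathbb A}\{\mathscr L_aV+f(\cdot,a)\}=0,\qquad V(T,\cdot)=g.\tag{3.3}$$

PROPOSITION 3.2. *Assume* (H1) *and* (H3). *Then $\mathscr G_a^y=\mathscr L_a^y-\lambda\Delta$ is a Lévy generator, and*

$$\|\mathscr G_a^y\|\le C,\qquad\|\mathscr G_a^y-\mathscr G_a^{y'}\|\le C|y-y'|.$$

PROOF. For $u^i=0$, the $i$th term in (3.1) is $\frac12D^2\varphi(x)[\sigma^i]$. For $u^i\ne0$, it is

$$(u^i)^{-2}\big[\varphi(x+u^i\sigma^i)-\varphi(x)-u^i\sigma^i\cdot D\varphi(x)\big].$$

So (H3) gives the first assertion, and (3.1) gives the first bound. The gradient of the last display with respect to $\sigma^i$ is $[D\varphi(x+u^i\sigma^i)-D\varphi(x)]/u^i$. It is bounded by $|\sigma^i|\,\|D^2\varphi\|_\infty$, and the same bound holds when $u^i=0$. This gives the second bound. □

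Thus, after reversing time, (3.3) has the form (1.4).

**4. A growth lemma and a Liouville theorem.** In this section $N>0$ is fixed, and constants depend on $m$ and $N$. Put

$$Q_r=[-r^2,0]\times\overline B_r,\qquad Q^-=(-3,-2)\times B_1.$$

LEMMA 4.1. *For every $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. Let $U\ge0$ be smooth on $[-5,0]\times\mathbb R^m$, with*

$$\partial_tU\ge\Delta U-N\Theta^-U.\tag{4.1}$$

*If $|\{U>\varepsilon\}\cap Q^-|>\varepsilon$, then $U\ge\delta$ on $Q_1$.*

PROOF. Let $\phi$ be smooth, concave and nondecreasing, with $\phi(s)=s$ for $s\le1$ and $\phi\le2$. Then $\Delta\phi(U)\le\phi'(U)\Delta U$ and $\Theta^-\phi(U)\ge\phi'(U)\Theta^-U$. Hence $\phi(U)$ also satisfies (4.1), and we may assume that $0\le U\le2$.

*Step 1. Most points are contact points.* For $K\ge2$, let

$$P^K_{s,y}(t,x)=K\big(t-s-|x-y|^2\big).$$

Let $\mathcal C_K$ be the set of $(t,x)$ such that some $P^K_{s,y}$ lies below $U$ on $[-5,t]\times\mathbb R^m$ and equals $U$ at $(t,x)$. This set is closed, and $\mathcal C_K\subset\mathcal C_{2K}$. With $Q'=(-4,-1)\times B_3$, we claim that

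$$|Q^-\setminus\mathcal C_K|\le C\,|Q'\cap(\mathcal C_{2K}\setminus\mathcal C_K)|.\tag{4.2}$$

Define the envelope

$$\Gamma(t,x)=\sup\{P^K_{s,y}(t,x):P^K_{s,y}\le U\text{ on }[-5,t]\times\mathbb R^m\}.$$

Then $0\le\Gamma\le U$, the function $\Gamma+K|x|^2$ is convex in $x$, and $\Gamma-Kt$ is nonincreasing in $t$. Put

$$G(t,y)=\min_x\{\Gamma(t,x)+2K|x-y|^2\},\qquad \bar s(t,y)=t-\frac{G(t,y)}{2K},$$

and let $\bar x(t,y)$ be the unique minimizer. It is characterized by

$$4Ky-2K\bar x\in\partial\big(\Gamma(t,\cdot)+K|\cdot|^2\big)(\bar x).$$

Hence $y\mapsto\bar x(t,y)$ is onto and $2$-Lipschitz. Since $G-Kt$ is nonincreasing in $t$, we also have

$$\bar s(t',y)-\bar s(t,y)\ge\tfrac12(t'-t)\qquad\text{for }t'>t.\tag{4.3}$$

Consider the sets

$$E=\{(t,y):(t,\bar x(t,y))\in Q^-\setminus\mathcal C_K\},\qquad \mathcal V=\{(\bar s(t,y),y):(t,y)\in E\}.$$

The first is Borel, and so is the second, as an injective Borel image of the first. Two applications of Fubini's theorem give

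$$|Q^-\setminus\mathcal C_K|\le2^m|E|\le2^{m+1}|\mathcal V|.\tag{4.4}$$

Fix $(t_0,y)\in E$, and put $s=\bar s(t_0,y)$ and $P=P^{2K}_{s,y}$. Since $0\le G\le2$, we have $s\in[t_0-1/K,t_0]$ and $|y|<2$. Also $P\le0$ up to time $s$, while $P(s+1/K,y)=2$. So $P$ first touches $U$ at some point $(t_1,x_1)\in Q'\cap\mathcal C_{2K}$.

This point is not in $\mathcal C_K$. Otherwise, let $P'$ be the corresponding paraboloid with parameter $K$. Both $P$ and $P'$ are tangent to $U(t_1,\cdot)$ at $x_1$. Hence $P\le P'\le\Gamma$ at time $t_1$, with equality at $x_1$. This means that $\bar s(t_1,y)=s$ and $\bar x(t_1,y)=x_1$. By (4.3), $t_1=t_0$, which contradicts $(t_0,y)\in E$.

It follows that $\mathcal V$ is contained in the image of $Q'\cap(\mathcal C_{2K}\setminus\mathcal C_K)$ under the smooth map $(t,x)\mapsto(s,y)$ given by

$$y=x+\frac{DU}{4K},\qquad s=t-|x-y|^2-\frac U{2K}.$$

Since $ds=(1-\partial_tU/2K)\,dt+2(x-y)\cdot dy$, the Jacobian of this map has absolute value

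$$\Big|1-\frac{\partial_tU}{2K}\Big|\,\Big|\det\Big(I+\frac{D^2U}{4K}\Big)\Big|.$$

On $Q'\cap\mathcal C_{2K}$ we have $\partial_tU\le2K$ and $D^2U\ge-4KI$. Because the contact is global in $x$, we also have $\Theta^-U\le2K$ there. Then (4.1) yields $|\partial_tU|+|D^2U|\le CK$, so the Jacobian is bounded by $C$. The area formula and (4.4) prove (4.2).

The sets on the right of (4.2) are disjoint for $K=2,4,\dots,2^J$. Summing, we obtain $J\,|Q^-\setminus\mathcal C_{2^J}|\le C$. Hence there is $K=K(\varepsilon)$ with $|Q^-\setminus\mathcal C_K|\le\varepsilon$.

*Step 2. Propagation of positivity.* By Step 1, there is $(t_1,x_1)\in Q^-\cap\mathcal C_K$ with $U(t_1,x_1)>\varepsilon$. Since $0\le U\le2$, the gradient of the touching paraboloid at this point has norm at most $3\sqrt K$. Therefore $U(t_1,x)\ge\varepsilon/2$ whenever $|x-x_1|\le\rho$, where $\rho=\varepsilon/(8\sqrt K)$.

Fix $(t_2,x_2)\in Q_1$. Let $\ell$ be the affine path with $\ell(t_1)=x_1$ and $\ell(t_2)=x_2$; its speed is at most $2$. Put

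$$\psi=\rho^2-|x-\ell(t)|^2,\qquad\varphi=\tfrac\varepsilon2e^{-B(t-t_1)}(\psi^+)^3.$$

The function $s\mapsto(s^+)^3$ is convex, so $\Theta^-[(\psi^+)^3]\le3(\psi^+)^2$. On $\{\psi>0\}$ we thus have

$$\partial_t\varphi-\Delta\varphi+N\Theta^-\varphi\le\tfrac\varepsilon2e^{-B(t-t_1)}\,\psi\,\big(-B\psi^2+C\psi-24\rho^2\big).$$

This is negative for a large constant $B=B(\rho)$.

We have $\varphi\le U$ at time $t_1$. A negative minimum of $U-\varphi$ on $[t_1,t_2]\times\mathbb R^m$ would therefore occur at a point with $t>t_1$ and $\psi>0$. At that point $\partial_tU\le\partial_t\varphi$, $\Delta U\ge\Delta\varphi$ and $\Theta^-U\le\Theta^-\varphi$, which contradicts (4.1). Hence $U(t_2,x_2)\ge\frac\varepsilon2e^{-3B}\rho^6$. □

We need a version of the lemma for functions that are neither smooth nor globally nonnegative. Let $\mathcal S$ be the class of functions $U$ on $(-\infty,0]\times\mathbb R^m$ such that, for every $\eta>0$, some smooth $\tilde U$ satisfies

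$$|\tilde U-U|\le\eta,\qquad\partial_t\tilde U\ge\Delta\tilde U-N\Theta^-\tilde U-\eta.$$

This class is closed under uniform limits, and under the maps $U\mapsto cU(r^2t,rx)+c'$ with $c,r>0$.

COROLLARY 4.2. *For every $\varepsilon\in(0,1)$ there are $\delta\in(0,1)$ and $R\ge3$ with the following property. Let $U\in\mathcal S$ satisfy $U\ge0$ on $Q_R$, and $U(t,x)\ge-|x|$ for $t\in[-5,0]$ and $|x|\ge R$. If $|\{U>\varepsilon\}\cap Q^-|>\varepsilon$, then $U\ge\delta$ on $Q_1$.*

PROOF. On $[-5,0]\times\mathbb R^m$, the function

$$\tilde U+\eta(t+6)+R^{-1}\big(|x|^2+(2m+N)(t+5)\big)$$

is nonnegative, dominates $U$ and satisfies (4.1). Apply Lemma 4.1, with constant $\delta_0$, and let $\eta\to0$. This gives $U\ge\delta_0-C/R$ on $Q_1$. Now take $R$ large. □

The next result describes the blow-up limits of solutions of (1.4). Its hypothesis is what remains of the concavity of the equation.

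PROPOSITION 4.3. *There is $\alpha_0=\alpha_0(m,N)\in(0,\frac12]$ with the following property. Let $0<\alpha\le\alpha_0$, and let $w$ satisfy $[w]_{2+\alpha}<\infty$ on $(-\infty,0]\times\mathbb R^m$. Suppose that, for all points $z_j=(t_j,x_j)$, $j=0,1,2$, the function*

$$W(\xi)=\tfrac12w(t_1,x_1+\xi)+\tfrac12w(t_2,x_2+\xi)-w(t_0,x_0+\xi)\tag{4.5}$$

*satisfies*

$$\tfrac12\partial_tw(z_1)+\tfrac12\partial_tw(z_2)-\partial_tw(z_0)\le\Delta W(0)+N\Theta^+W(0).\tag{4.6}$$

*Then $\partial_tw$ and $D^2w$ are constant.*

PROOF. Let $e$ be a unit vector and $h>0$. By (4.6), the functions

$$\pm\frac{w(t,x)-w(t-h,x)}h,\qquad-\frac{w(t,x+he)+w(t,x-he)-2w(t,x)}{h^2}$$

satisfy (4.1). They are globally Hölder continuous, and so are their derivatives $\nabla^2$. Their mollifications, taken backward in time, therefore converge uniformly together with $\nabla^2$. By (2.1), the quantities $\Theta^-$ converge uniformly as well. So these functions belong to $\mathcal S$. Letting $h\to0$, we get

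$$\pm\partial_tw\in\mathcal S,\qquad-\partial_{ee}w\in\mathcal S.\tag{4.7}$$

*Step 1. The time derivative is constant.* Fix $\varepsilon<\min\{1/4,|Q^-|/2\}$, and take $\delta$ and $R$ from Corollary 4.2. Require that $R^{\alpha_0}\le1+\delta/2$.

Suppose that $U=\partial_tw$ is not constant, and put $\omega(r)=\operatorname{osc}_{Q_r}U$. After rescaling and multiplying by a constant, we may assume that $\omega(r)\le r^\alpha$ for all $r$, and that $\omega(1)>1-\delta/2$.

One of the functions $U-\min_{Q_R}U$ and $\max_{Q_R}U-U$ is at least $1/4$ on half of $Q^-$. Corollary 4.2 applies to that function. It gives

$$\omega(1)\le\omega(R)-\delta\le1-\delta/2,$$

a contradiction.

Subtracting a multiple of $t$, we may now assume that $w=w(x)$. The left side of (4.6) then vanishes. Note that (4.6) is unaffected by subtracting a quadratic polynomial from $w$.

*Step 2. A one-sided bound on the Hessian.* Suppose that no $\alpha_0$ has the required property. Then there are exponents $\alpha_n\to0$ and corresponding functions $w_n(x)$ with nonconstant Hessian. After subtracting a quadratic polynomial and rescaling, we may assume that $w_n$, $Dw_n$ and $D^2w_n$ vanish at $0$, and that

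$$|D^2w_n(x)|\le|x|^{\alpha_n},\qquad|D^2w_n(e_n)|\ge\tfrac12\quad\text{for some unit vector }e_n.\tag{4.8}$$

Put $S_n(e,r)=\max_{\overline B_r}\partial_{ee}w_n\in[0,r^{\alpha_n}]$. This function is nondecreasing in $r$ and $2r^{\alpha_n}$-Lipschitz in $e$. Along a subsequence, it converges uniformly in $e$, for each integer $r$, to a limit $S(e,r)\in[0,1]$. As $r\to\infty$, these limits increase uniformly to a function $S(e)$.

Choose $\rho_n\to\infty$ so slowly that $\rho_n^{\alpha_n}\to1$ and $S_n(e,\rho_n)\to S(e)$ uniformly in $e$. Let $r_n=\sqrt{\rho_n}$ and $\tilde w_n(x)=r_n^{-2}w_n(r_nx)$. By monotonicity in $r$, for every fixed $k>0$,

$$\max_{\overline B_k}\partial_{ee}\tilde w_n\longrightarrow S(e)\quad\text{uniformly in }e.\tag{4.9}$$

Moreover, $|D^2\tilde w_n(x)|\le2|x|^{\alpha_n}$ for large $n$.

Fix $\varepsilon\in(0,1)$, with its constants $\delta$ and $R$, and fix $e$. The time-independent function

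$$U_n(x)=\max_{\overline B_{3R}}\partial_{ee}\tilde w_n-(\partial_{ee}\tilde w_n)(3x)$$

belongs to $\mathcal S$, by (4.7). It is nonnegative on $\overline B_R$, and for large $n$ it is at least $-|x|$ outside this ball. By (4.9), $\min_{\overline B_1}U_n\to0$. Corollary 4.2 therefore forces $|\{U_n>\varepsilon\}\cap B_1|\le\varepsilon$ for large $n$.

Thus $\partial_{ee}\tilde w_n\to S(e)$ in measure on $B_3$. By polarization and boundedness, $D^2\tilde w_n$ converges in $L^1(B_3)$ to a constant matrix $Z$ with $Z[e]=S(e)$. Put $\hat w_n(x)=\tilde w_n(x)-\frac12Z[x]$. By the Arzelà–Ascoli theorem and (4.9), there are positive numbers $\varepsilon_n\to0$ such that

$$|\hat w_n|\le\varepsilon_n^2,\qquad D^2\hat w_n\le\varepsilon_nI\qquad\text{on }\overline B_2.\tag{4.10}$$

*Step 3. Comparison with a good point.* Let $x_n'$ minimize $\hat w_n+\varepsilon_n|x|^2$ over $\overline B_2$. The minimum is nonpositive, so $|x_n'|^2\le\varepsilon_n$. For large $n$, minimality gives

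$$\delta_\xi\hat w_n(x_n')\ge-\varepsilon_n\quad(|\xi|\le1),\qquad\Delta\hat w_n(x_n')\ge-2m\varepsilon_n.\tag{4.11}$$

Take any sequence $x_n\to0$, and put

$$W_n(\xi)=\hat w_n(x_n+\xi)-\hat w_n(x_n'+\xi).$$

For $|\xi|\le1$, formulas (2.1), (4.10) and (4.11) give $\delta_\xi W_n(0)\le2\varepsilon_n$. The growth bound on $D^2\tilde w_n$ gives $|DW_n(\xi)|\le C|x_n-x_n'|(1+|\xi|)^{1/2}$. Hence $|\delta_\xi W_n(0)|\le C|x_n-x_n'|$ for $|\xi|\ge1$. Together these estimates show that $\Theta^+W_n(0)\to0$.

Apply (4.6) with $z_1=z_2$ at $x_n$ and $z_0$ at $x_n'$. We obtain

$$\Delta\hat w_n(x_n)\ge\Delta\hat w_n(x_n')-N\Theta^+W_n(0)\ge-o(1).$$

Combined with the upper bound in (4.10), this shows that $D^2\hat w_n(x_n)\to0$.

The choice $x_n=0$ gives $Z=0$. The choice $x_n=e_n/r_n$ then gives $D^2w_n(e_n)\to0$, contradicting (4.8). □

**5. The HJB equation.** In this section $\mathbb A$ is an arbitrary nonempty set. For each $a\in\mathbb A$ and $z\in[0,T]\times\mathbb R^m$, we are given a Lévy generator $\mathscr G_a^z$ and a number $f_a(z)$. We assume that, for some $\Lambda>0$ and $\gamma\in(0,1]$:

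(A1) $\|\mathscr G_a^z\|+|f_a(z)|\le\Lambda$.

(A2) $\|\mathscr G_a^z-\mathscr G_a^{z'}\|+|f_a(z)-f_a(z')|\le\Lambda\,\mathrm d(z,z')^\gamma$.

These conditions cover the usual controlled jump-diffusions with bounded Hölder drift and diffusion. For example, compensated jumps $j_a(z,\zeta)$ driven by arbitrary measures $n_a(d\zeta)$ are allowed if

$$\int|j_a(z,\zeta)|^2\,n_a(d\zeta)\le C,\qquad\int|j_a(z,\zeta)-j_a(z',\zeta)|^2\,n_a(d\zeta)\le C\,\mathrm d(z,z')^{2\gamma}.$$

This follows from the proof of Proposition 3.2 and the Cauchy–Schwarz inequality. The jump intensities may also be multiplied by nonnegative bounded Hölder functions of $z$.

For $z=(t,x)$, put

$$F[v](z)=\inf_a\big\{\mathscr G_a^z[v(t,\cdot)](x)+f_a(z)\big\}.$$

Equation (1.4) reads

$$\partial_tv=\lambda\Delta v+F[v].\tag{5.1}$$

A linear change of time reduces the proofs to the case $\lambda=1$, which we assume. Let $N$ be the constant in (2.2), let $\alpha_0$ be given by Proposition 4.3, and fix

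$$\alpha=\min\{\alpha_0,\gamma/2\}.$$

LEMMA 5.1. *Let $v_1,v_2$ be bounded and continuous on $[\tau,T]\times\mathbb R^m$, and of class $C^{1,2}$ for $t>\tau$. Suppose that $|\partial_tv_j-\Delta v_j-F[v_j]|\le\eta_j$ for $j=1,2$. Then, for $t\in[\tau,T]$,*

$$\|v_1(t)-v_2(t)\|_\infty\le\|v_1(\tau)-v_2(\tau)\|_\infty+(\eta_1+\eta_2)(t-\tau).$$

PROOF. Take $\kappa>\eta_1+\eta_2$, and put $W=v_1-v_2-\kappa(t-\tau)$. Suppose that $\sup W>\sup W(\tau,\cdot)$. For $\iota>0$, let $z_\iota$ maximize $W-\iota\sqrt{1+|x|^2}$. As $\iota\to0$, we have $W(z_\iota)\to\sup W$, so $z_\iota$ eventually lies in $\{t>\tau\}$.

At $z_\iota$ we have $\partial_tW\ge0$ and $|DW|+\Theta^+W\le C\iota$. By (2.2),

$$0\le\partial_tW\le\Delta W+\sup_a\mathscr G_a^{z_\iota}W+\eta_1+\eta_2-\kappa\le o(1)+\eta_1+\eta_2-\kappa.$$

This is a contradiction. To finish, let $\kappa\downarrow\eta_1+\eta_2$ and exchange $v_1$ and $v_2$. □

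PROPOSITION 5.2. *If $v\in C^{2+\alpha}([0,T])$ solves* (5.1), *then for $0<\tau<T$,*

$$\|v\|_{2+\alpha;[\tau,T]}\le C\tau^{-1-\alpha/2}\big(1+\|v\|_{0;[0,T]}\big),$$

*where $C$ depends only on $m$, $\Lambda$, $\gamma$ and $T$.*

PROOF. We first show that for every $\eta>0$ there is $C_\eta$ such that

$$[v]_{2+\alpha;[-1/2,0]}\le\eta\,[v]_{2+\alpha;[-1,0]}+C_\eta\big(1+\|v\|_{0;[-1,0]}\big).\tag{5.12}$$

Here $v\in C^{2+\alpha}([-1,0])$ is any solution of any equation satisfying (A1) and (A2) on $[-1,0]$.

Suppose this fails for some $\eta$. Then there are solutions $v_n$, of possibly different equations, that violate it with $C_\eta=n$. Put $L_n=[v_n]_{2+\alpha;[-1,0]}$. Then $L_n\ge n(1+\|v_n\|_0)$, and (2.3) gives

$$\frac{1+\|v_n\|_2}{L_n}\longrightarrow0.\tag{5.13}$$

Choose points $z_n=(t_n,x_n)$ and $z_n'=(t_n',x_n')$, with $-1/2\le t_n'\le t_n$, such that

$$|\nabla^2v_n(z_n)-\nabla^2v_n(z_n')|\ge\eta L_nr_n^\alpha,\qquad r_n=\mathrm d(z_n,z_n')>0.$$

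By (5.13), $r_n\to0$. Let $T_n$ be the Taylor polynomial of $v_n$ at $z_n$, linear in $t$ and quadratic in $x$. Put

$$w_n(t,x)=\frac{(v_n-T_n)(t_n+r_n^2t,\ x_n+r_nx)}{L_nr_n^{2+\alpha}},\qquad-\frac1{2r_n^2}\le t\le0.$$

Then $[w_n]_{2+\alpha}\le1$, and $w_n$, $Dw_n$ and $\nabla^2w_n$ vanish at the origin. Along a subsequence, these three functions converge locally uniformly to $w$, $Dw$ and $\nabla^2w$. The limit satisfies $[w]_{2+\alpha}\le1$ on $(-\infty,0]\times\mathbb R^m$, and $\nabla^2w$ is not constant.

We check (4.6). Fix three points, and let $\hat z_0,\hat z_1,\hat z_2$ be their images in the original variables. These images lie within distance $Cr_n$ of each other, where $C$ may now depend on the three points. Let $\hat W_n$ be the function (4.5) built from $v_n$ and the $\hat z_j$. By (2.3),

$$\|\hat W_n\|_\infty+\|D\hat W_n\|_\infty\le Cr_n\|v_n\|_2.$$

Choose a control $a$ that nearly attains the infimum at $\hat z_0$, and use the same control at $\hat z_1$ and $\hat z_2$. By (A2), freezing the coefficients at $\hat z_0$ costs at most $Cr_n^\gamma(1+\|v_n\|_2)$. Applying (2.2) to $\hat W_n$, we get

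$$\tfrac12\partial_tv_n(\hat z_1)+\tfrac12\partial_tv_n(\hat z_2)-\partial_tv_n(\hat z_0)\le\Delta\hat W_n(0)+N\Theta^+\hat W_n(0)+Cr_n^\gamma(1+\|v_n\|_2).$$

The polynomial $T_n$ contributes nothing to the left side, and only an affine function to $\hat W_n$. Divide by $L_nr_n^\alpha$ and use (5.13). We obtain (4.6) for $w_n$, up to an error tending to zero.

Let $W_n$ be the function (4.5) built from $w_n$. By (2.1), $\delta_\xi W_n(0)\to\delta_\xi W(0)$ uniformly for bounded $\xi$. The bound $|D^2w_n(z)|\le\mathrm d(z,0)^\alpha$ and (2.4) give $|DW_n(\xi)|\le C(1+|\xi|)^\alpha$. Hence $|\delta_\xi W_n(0)|\le C|\xi|^{\alpha-1}$ for $|\xi|\ge1$, uniformly in $n$. It follows that $\Theta^+W_n(0)\to\Theta^+W(0)$.

Thus $w$ satisfies (4.6), which contradicts Proposition 4.3. This proves (5.12).

For $0<r\le1$, the change of variables $(t,x)\mapsto(t_0+r^2t,rx)$ preserves (A1) and (A2). Indeed, $r^2\|\varphi(\cdot/r)\|_{C^2}\le\|\varphi\|_{C^2}$. Put

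$$M=\sup_{0<t\le T\wedge1}t^{1+\alpha/2}\,[v]_{2+\alpha;[3t/4,t]}<\infty.$$

Apply (5.12), rescaled, on $[t/2,t]$. This interval is covered by the three intervals $[3t'/4,t']$ with $t'=t$, $3t/4$ and $9t/16$. Therefore

$$M\le C\eta M+C_\eta(1+\|v\|_0).$$

Taking $\eta$ small gives $M\le C(1+\|v\|_0)$. Later times are handled by shifting the time origin. Summing over intervals and using (2.3), rescaled, completes the proof. □

We can now solve (1.4). The approximating equations below belong to the same class as (5.1), so that Proposition 5.2 applies to them uniformly.

THEOREM 5.3. *Assume* (A1) *and* (A2), *let $\lambda>0$, and let $g$ be bounded and uniformly continuous. Then* (1.4) *has a unique solution $v$ that is bounded and continuous on $[0,T]\times\mathbb R^m$ and of class $C^{1,2}$ for $t>0$. It is uniformly continuous, and for $0<\tau<T$,*

$$\|v\|_{2+\alpha;[\tau,T]}\le C\tau^{-1-\alpha/2}\big(1+\|g\|_\infty\big).\tag{5.14}$$

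*The exponent $\alpha>0$ depends only on $m,\lambda,\Lambda,\gamma$, and $C$ depends only on these and on $T$.*

PROOF. Uniqueness follows from Lemma 5.1. So does the bound $\|v\|_0\le\|g\|_\infty+\Lambda T$, by comparison with $0$. For existence, suppose first that $g\in C_b^\infty$.

For $\varepsilon\in(0,1)$, replace each generator $\mathscr G=\mathscr G_a^z$ by the compound Poisson generator

$$\mathscr G^\varepsilon=\frac{e^{\varepsilon\mathscr G}-I}\varepsilon=\frac1\varepsilon\int_0^\varepsilon e^{s\mathscr G}\mathscr G\,ds.$$

Denote the resulting nonlinear operator by $F^\varepsilon$. Convolution with a probability measure contracts the $C^2$ norm, and

$$e^{\varepsilon\mathscr G}-e^{\varepsilon\mathscr G'}=\int_0^\varepsilon e^{s\mathscr G}(\mathscr G-\mathscr G')e^{(\varepsilon-s)\mathscr G'}\,ds.$$

Hence the new generators satisfy (A1) and (A2) with the same constants.

The operator $F^\varepsilon$ is $2/\varepsilon$-Lipschitz for the supremum norm. It maps bounded $\mathrm d$-Lipschitz functions to $\gamma/2$-Hölder functions. To see this, compare two points with $\mathrm d(z,z')\le1$, mollify in $x$ at scale $\mathrm d(z,z')^{\gamma/2}$, and apply (A2). By density, $F^\varepsilon$ also preserves bounded uniformly continuous functions.

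Picard iteration in the latter space now gives a solution of

$$v^\varepsilon(t)=e^{t\Delta}g+\int_0^te^{(t-s)\Delta}F^\varepsilon[v^\varepsilon](s)\,ds.$$

The source term is bounded, so heat kernel estimates show that $v^\varepsilon$ is $\mathrm d$-Lipschitz. The source term is then $\gamma/2$-Hölder. Schauder's theorem for the heat equation [12, Chapter 9] gives $v^\varepsilon\in C^{2+\gamma/2}([0,T])$.

By Proposition 5.2, the functions $v^\varepsilon$ satisfy (5.14) uniformly in $\varepsilon$. Lemma 5.1, applied to $F^\varepsilon$ with $v_2=g$, gives $\|v^\varepsilon(t)-g\|_\infty\le C_gt$.

We next estimate the consistency error. For a bounded $\alpha$-Hölder function $\psi$, mollification at scale $\sqrt s$ gives

$$\|(e^{s\mathscr G}-I)\psi\|_\infty\le Cs^{\alpha/2}\|\psi\|_{C^\alpha}.$$

Since $\mathscr G$ commutes with translations, $\|\mathscr G\varphi\|_{C^\alpha}\le C\|\varphi\|_{C^{2,\alpha}}$. Consequently,

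$$|F^\varepsilon[v^\varepsilon]-F[v^\varepsilon]|\le C_{\tau}\,\varepsilon^{\alpha/2}\qquad\text{for }t\ge\tau.$$

Apply Lemma 5.1 on $[\tau,T]$. It yields

$$\|v^\varepsilon-v^{\varepsilon'}\|_{0;[0,T]}\le2C_g\tau+C_\tau T\big(\varepsilon^{\alpha/2}+(\varepsilon')^{\alpha/2}\big).$$

So $v^\varepsilon$ converges uniformly as $\varepsilon\to0$. By interpolation, it also converges in $\|\cdot\|_{2;[\tau,T]}$ for every $\tau>0$. The limit solves (1.4) and satisfies (5.14).

For general $g$, choose $g_n\in C_b^\infty$ converging uniformly to $g$. The corresponding solutions converge uniformly, by Lemma 5.1, and satisfy (5.14) uniformly. We pass to the limit in the same way. □

**6. The optimal feedback control.** We return to the setting of Section 3. A minimizer in (3.3) is in general only a Borel function of $(t,y)$, so solvability of the closed-loop system requires proof. We use the following form of Krylov's estimate; compare [10, 14].

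LEMMA 6.1. *Assume* (H1) *and* (H3). *There is a constant $C$ such that, for every admissible system and every Borel set $E\subset[0,T]\times\mathbb R^m$,*

$$\mathbb E\int_t^T\mathbf 1_E(s,Y_s)\,ds\le C|E|^{1/(m+1)}.$$

PROOF. By monotone convergence and outer regularity, it suffices to bound $\mathbb E\int_t^Th(s,Y_s)\,ds$ by $C|\{h>0\}|^{1/(m+1)}$, for $h\in C_c^\infty$ with $0\le h\le1$.

Theorem 5.3, applied to $-v$, gives a classical solution of

$$\partial_tv=\sup_a\mathscr L_av+h(T-t,x),\qquad v(0,\cdot)=0.$$

It satisfies $|v|\le t$. By (3.2), the expectation is at most $M=\sup v$. We may assume that $M>0$.

Put $\kappa=M/(4+4BT)$, where $B$ will be chosen below. Replace $v$ on $[M/8,T]$ by a close backward mollification in time. Then $Dv$ is of class $C^1$, the equation holds up to an error $\kappa$, and $v(t_0,x_0)>3M/4$ at some point. We still have $v\le t\wedge M$.

For $M/4<c<M/2$ and $|y-x_0|<1$, consider

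$$\varphi(t,x)=c+\kappa\big(|x-y|^2+Bt\big).$$

This function exceeds $v$ for $t\le M/4$, and it is smaller than $v$ at $(t_0,x_0)$. At a point of first contact we have $|x-y|^2\le4+4BT$, and

$$\partial_tv\ge B\kappa,\qquad\Theta^+v\le\kappa,\qquad|Dv|\le4\kappa\sqrt{1+BT}.$$

At such a point, therefore,

$$B\kappa\le\partial_tv\le\lambda\Delta v+C_0\kappa\sqrt{1+BT}+h(T-t,x)+\kappa,$$

where $C_0$ depends only on the dimensions and on the bounds of $b$ and $\sigma$.

Fix $B$ so large that $B\ge C_0\sqrt{1+BT}+2m\lambda+2$. Since $D^2v\le2\kappa I$ at the contact point, we obtain $h(T-t,x)>0$ and $|\partial_tv|+|D^2v|\le C$ there.

The parameters are recovered from the contact point by

$$y=x-\frac{Dv}{2\kappa},\qquad c=v-\kappa\big(|x-y|^2+Bt\big).$$

The Jacobian of this map has absolute value $|\partial_tv-B\kappa|\,|\det(I-D^2v/2\kappa)|$, which is at most $CM^{-m}$ at contact points. The area formula gives $\frac M4|B_1|\le CM^{-m}|\{h>0\}|$, as required. □

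THEOREM 6.2. *Assume* (H1)–(H3).

(i) *The value function $V$ is the unique bounded classical solution of* (3.3). *For some $\alpha>0$, it belongs to $C^{2+\alpha}([0,T-\tau])$ for every $\tau\in(0,T)$.*

(ii) *There is a Borel map $a^*:[0,T)\times\mathbb R^m\to\mathbb A$ that attains the minimum in* (3.3). *For each such map and each initial point, there is an admissible system with $a_s=a^*(s,Y_{s-})$. Every such system is optimal.*

(iii) *The value is unchanged if one allows only the controls of* [1], *that is, controls on the Wiener–Poisson space built from the noise after the initial time.*

PROOF. By Proposition 3.2 and Theorem 5.3, equation (3.3) has a unique bounded classical solution $\hat V$, with the regularity stated in (i). The function

$$\mathcal H(s,y,a)=\partial_s\hat V(s,y)+\mathscr L_a\hat V(s,y)+f(y,a)$$

is continuous and nonnegative, and its minimum over $a$ is zero. Since $\mathbb A$ is compact, a Borel minimizer $a^*$ exists.

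Apply (3.2) on $[t,T-\tau]$, and let $\tau\to0$. For every admissible system, we get

$$J=\hat V(t,y)+\mathbb E\int_t^T\mathcal H(s,Y_s,a_s)\,ds.\tag{6.1}$$

Thus $J\ge\hat V(t,y)$, with equality for every closed-loop system. It remains to construct such a system as a limit of systems on the Wiener–Poisson space, with convergence of the costs.

*Step 1. Delayed feedback.* Fix $a_0\in\mathbb A$. On the Wiener–Poisson space, define

$$a_s^n=\begin{cases}a_0,&s\le t+1/n,\\[2pt] a^*\big(s-\tfrac1n,\ Y^n_{(s-1/n)-}\big),&s>t+1/n.\end{cases}$$

On each interval of length $1/n$, this control is determined by the past. Using Section 2.3 and (H1), we can therefore construct $X^n$ and $Y^n$ on these intervals in succession. We take $X_t^n=0$ and use only the noise after time $t$.

The processes $\Xi^n=(Y^n,X^n)$ have uniformly bounded drifts, bracket densities and jumps. Their laws are therefore tight in the Skorokhod space. Along a subsequence, we may realize them on one probability space so that $\Xi^n\to\Xi=(Y,X)$ almost surely. The limit has no fixed time of discontinuity, because $\mathbb E|\Xi_s-\Xi_r|^2\le C|s-r|$. By Fatou's lemma, $Y$ satisfies the bound of Lemma 6.1 for open sets.

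*Step 2. Convergence of the controls.* Let $\eta>0$. By Lusin's theorem, $a^*$ is continuous on a closed set $\mathcal K$ whose complement has measure less than $\eta$. By Lemma 6.1, both $(s-1/n,Y^n_{s-1/n})$ and $(s,Y_s)$ lie in $\mathcal K$, except on a set of $ds\otimes d\mathbb P$-measure at most $C\eta^{1/(m+1)}+1/n$. The first point converges to the second almost everywhere. Since $\eta$ is arbitrary,

$$a_s^n\longrightarrow a_s:=a^*(s,Y_{s-})\qquad\text{in }ds\otimes d\mathbb P\text{-measure}.\tag{6.2}$$

*Step 3. Identification of the limit.* Let $\hat\sigma^i=(\sigma^i,e_i)$, where $e_i$ is the $i$th coordinate vector of $\mathbb R^d$. Let $\hat{\mathscr L}_a$ be the operator (3.1) on $\mathbb R^{m+d}$, with $b$ replaced by $(b,0)$ and $\sigma^i$ by $\hat\sigma^i$.

For $\varphi\in C_c^\infty$, the function $\hat{\mathscr L}_a\varphi$ is bounded and jointly continuous in the state and in $a$. By (6.2), the martingale property (3.2) passes to the limit. Thus

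$$\varphi(\Xi_s)-\int_t^s\hat{\mathscr L}_{a_r}\varphi(\Xi_r)\,dr$$

is a martingale in the usual augmentation of the filtration of $\Xi$.

By [9, Theorem II.2.42], $\Xi$ is a semimartingale whose characteristics are those of $\hat{\mathscr L}_{a_s}$. Its drift is $(b,0)\,ds$. Its continuous covariation and its jump compensator are, respectively,

$$\sum_{i:\,u_s^i=0}\hat\sigma^i(\hat\sigma^i)^T\,ds,\qquad\sum_{i:\,u_s^i\ne0}(u_s^i)^{-2}\,\mathrm{Dirac}_{u_s^i\hat\sigma^i}\,ds.$$

In particular, $X$ is a square-integrable martingale, and $[X^i,X^j]=0$ for $i\ne j$. The martingales $[X^i]_s-(s-t)$ and $\int_t^su^i\,dX^i$ are both purely discontinuous, and they have the same jumps. Hence they coincide, which is (1.2).

The martingale part of $\Xi$ has predictable bracket $\int\sum_i\hat\sigma^i(\hat\sigma^i)^T\,ds$. It follows that the martingale $Y-y-\int b\,ds-\int\sigma\,dX$ has zero bracket, which is (1.1).

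We have constructed an admissible closed-loop system. By (6.1), its cost is $\hat V(t,y)$. Therefore $V=\hat V$, and (i) and (ii) follow. By (6.2) and bounded convergence, the costs of the delayed systems converge to $V(t,y)$. This proves (iii). □

## APPENDIX: COUNTEREXAMPLE

Every solution of (1.2) has the same predictable bracket as Brownian motion. One might therefore hope to replace (H3) by nondegeneracy of $\sigma\sigma^T$. The following example shows that this is impossible, even for smooth data.

Take $m=d=1$, $b=0$, $\sigma=1$, $g=0$ and $f(y)=1-\cos2\pi y$, with jump sizes $u\in\{-1,1\}$. A solution of (1.2) then has jumps of size $\pm1$, and $dX=u\,d[X]-u\,ds$, where $[X]$ counts the jumps. Hence

$$Y_s=y-\int_t^su_r\,dr\pmod1.$$

Let $\varrho(y)=\operatorname{dist}(y,\mathbb Z)$. Every control satisfies $\varrho(Y_s)\ge(\varrho(y)-(s-t))^+$. This bound is approached uniformly by moving to the nearest integer and then switching rapidly between $1$ and $-1$. Since $f$ increases with $\varrho$, we obtain

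$$V(t,y)=\int_0^{T-t}f\big((\varrho(y)-s)^+\big)\,ds.$$

For $t<T$, the one-sided derivatives of $V(t,\cdot)$ at $y=1/2$ are

$$\pm\Big[f\big(\tfrac12\big)-f\big((\tfrac12-T+t)^+\big)\Big]\ne0.$$

So $V$ is not differentiable. Moreover, $V(t,0)=0$. A control with zero cost would satisfy $\int_t^su_r\,dr=0$ for every $s$, which is impossible when $|u|=1$. Thus no optimal control exists from $(t,0)$.
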